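\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remarks}{Remarks}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Hyperbolic complete monotonicity and\\ infinite divisibility of random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1cm}
\begin{abstract}
Let $X$ be a positive random vector whose density is hyperbolically completely monotone (HCM) in the sense of Bondesson. In dimension one, $X$ is infinitely divisible. We show that this implication is false in every dimension $n\ge2$. In dimension two we nevertheless prove infinite divisibility for a large class of laws. It contains $(ZY_1,ZY_2)$ for all independent generalized gamma convolutions $Z,Y_1,Y_2$. As applications, the inverted Dirichlet distribution is infinitely divisible exactly in dimensions one and two, and Thorin's theorem extends to the bivariate lognormal distributions with HCM density but to no nondegenerate, irreducible lognormal distribution in four or more dimensions.
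\end{abstract}

\section{Introduction}

A generalized gamma convolution (GGC) is a weak limit of laws of finite sums of independent gamma variables. Such laws are infinitely divisible (ID), and Thorin \cite{Th} proved that the lognormal law is one of them. Bondesson \cite{B79,B92} turned Thorin's argument into a criterion that can be read off from the density: every hyperbolically completely monotone (HCM) density is a GGC. The theory on the half-line has since been taken much further. The GGC class is closed under independent products \cite{B15}, and proofs that it is closed under powers $q\ge1$ have been announced in \cite{S26,WY}.

Bondesson also defined the HCM property for densities of random vectors; see \cite{B09,S15}. Sj\"odin \cite{S15} proved that it passes to the Laplace transform in every dimension. Hence every positive linear combination of the coordinates is a GGC. This leaves the question for which the concept was invented in dimension one: \emph{is a random vector with an HCM density infinitely divisible?} We know of no earlier answer, even for the bivariate lognormal distribution. The multivariate Thorin class of \cite{BMS} does not help here, since it is defined through the L\'evy measure.

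Parts of our argument resemble the method by which Behme and Bondesson \cite{BB} treated scale mixtures of Gamma$(k)$ distributions (see \cite{S21} for real $k$). They regard the hyperbolic product $f(uv)f(u/v)$ as a mixture of elementary functions of $v+v^{-1}$, and they reduce the sign question to a kernel that can be computed. They also note that the mixing density is recovered as $k\to\infty$. We use a different mixture representation to construct new bivariate HCM densities, and a similar limit to test them for infinite divisibility. The answer to the question turns out to be negative. In the other direction, we iterate the hyperbolic product and combine it with Stahl's theorem \cite{St} to show that the classical bivariate examples are ID after all.

Section~\ref{secback} collects definitions and the results that we quote. The counterexample and the positive result are stated and proved in Section~\ref{secmain}. Section~\ref{secappl} treats three families of distributions, and Section~\ref{secfinal} lists what remains undecided.

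\section{Background}\label{secback}

We abbreviate completely monotone by CM and Laplace transform by LT. Products, quotients and logarithms of vectors are taken coordinatewise.

\subsection{Hyperbolic complete monotonicity}

\begin{definition}[\cite{B09,S15}]
A nonnegative function $f$ on $(0,\infty)^n$ is \emph{HCM} if, for every $u\in(0,\infty)^n$, the \emph{hyperbolic product} $f(uv)f(u/v)$ can be written as a CM function of the quantities
\[
w_i=v_i+\frac1{v_i},\qquad w_{ij}=\frac{v_i}{v_j}+\frac{v_j}{v_i}\quad(i<j).
\]
\end{definition}

The class is closed under multiplication and contains $x_i^\beta$ and $e^{-x_i}$.

\begin{example}\label{exdir}
The \emph{inverted Dirichlet} density is
\[
C\,x_1^{\beta_1-1}\cdots x_n^{\beta_n-1}(1+x_1+\dots+x_n)^{-\gamma},\qquad \beta_i>0,\quad \gamma>\textstyle\sum\beta_i .
\]
It is HCM because $(1+\sum u_iv_i)(1+\sum u_i/v_i)$ is an affine function of the $w_i$ and $w_{ij}$ with positive coefficients.
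\end{example}

\begin{example}
Let $(\xi_1,\xi_2)$ be normal with nonsingular covariance matrix $\Sigma$, and suppose that
\begin{equation}\label{dom}
0\le\Sigma_{12}\le\min(\Sigma_{11},\Sigma_{22}).
\end{equation}
Then $y^\top\Sigma^{-1}y$ is a nonnegative combination of $y_1^2$, $y_2^2$ and $(y_1-y_2)^2$. Since $(\log v)^2$ has a CM derivative with respect to $v+v^{-1}$ (see \cite[Example 2]{BB}), the density of $(e^{\xi_1},e^{\xi_2})$ is HCM.
\end{example}

\begin{proposition}[{\cite[Theorem 1]{S15}}]\label{propLT}
The LT of an HCM density on $(0,\infty)^n$ is HCM.
\end{proposition}

In one variable, an LT is HCM if and only if it belongs to a GGC \cite[Theorem 6.1.1]{B92}. Taking all $v_i$ equal, we see that $a_1X_1+\dots+a_nX_n$ is a GGC whenever $X$ has an HCM density and all $a_i>0$.

\subsection{Infinite divisibility on the orthant}

The following criterion is classical; see \cite[Chapter 4]{BCR}.

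\begin{proposition}\label{propID}
A distribution on $[0,\infty)^n$ with LT $F$ is ID if and only if $W=-\log F$ satisfies
\begin{equation}\label{alt}
(-1)^{|\nu|-1}\,\partial^\nu W\ge0\quad\text{on }(0,\infty)^n
\end{equation}
for every multi-index $\nu\neq0$.
\end{proposition}

For fixed $\nu$, condition \eqref{alt} can be expressed by finite differences. It is therefore inherited by any smooth function that is a pointwise limit of functions satisfying it. We also use that weak limits and subvectors of ID vectors are ID.

\subsection{Stable polynomials}

\begin{definition}
A polynomial is \emph{stable} if it does not vanish when all its variables lie in the open upper half-plane. We write $\cP_n$ for the set of stable polynomials in $n$ variables with nonnegative coefficients.
\end{definition}

The set $\cP_n$ contains all nonzero affine functions with nonnegative coefficients. It is closed under products, under positive rescaling of the variables, and under $P(z)\mapsto z_1^{d_1}\cdots z_n^{d_n}P(1/z)$, where $d_i$ is the degree in $z_i$. By Hurwitz's theorem, a nonzero limit of members of bounded degree is a member, and fixing a variable at a positive value maps $\cP_n$ into $\cP_{n-1}$.

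We quote two deep results. The first is the form that Borcea and Br\"and\'en \cite{BoBr} gave to the theorem of Helton and Vinnikov \cite{HV}. The second is the former Bessis--Moussa--Villani conjecture.

\begin{proposition}\label{propHV}
A real stable polynomial of degree $d\ge1$ in two variables equals $\pm\det(C+s_1A+s_2B)$ for some real symmetric $d\times d$ matrices $A,B,C$, with $A$ and $B$ positive semidefinite.
\end{proposition}

\begin{proposition}[Stahl \cite{St}]\label{propSt}
Let $H$ and $A$ be real symmetric matrices, the spectrum of $A$ lying in $[0,1]$. There is a finite positive measure $\mu$ on $[0,1]$ with $\tr e^{H-\lambda A}=\int e^{-\lambda x}\mu(dx)$ for all $\lambda\in\RR$.
\end{proposition}

\section{Main results}\label{secmain}

\subsection{Statements and comments}

\begin{theorem}\label{thmneg}
For every $n\ge2$ there is an HCM probability density on $(0,\infty)^n$ that is not ID.
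\end{theorem}

\begin{theorem}\label{thmpos}
Suppose that the LT of a distribution on $[0,\infty)^2$ has the form
\begin{equation}\label{euler}
F(s_1,s_2)=C\int_{(0,\infty)^m}\ \prod_{l=1}^m z_l^{\alpha_l-1}\prod_{j=1}^r P_j(s_1,s_2,z)^{-\gamma_j}\,dz,\qquad s_1,s_2>0,
\end{equation}
where $m\ge0$, $\alpha_l\in\RR$, $\gamma_j>0$ and $P_j\in\cP_{2+m}$. Then the distribution is ID.
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item By Proposition~\ref{propLT}, the distribution in Theorem~\ref{thmneg} has an HCM Laplace transform. So the HCM property of the transform does not imply infinite divisibility either.
\item The substance of Theorem~\ref{thmneg} is the case $n=2$. For $n\ge3$, Example~\ref{exdir} is already a counterexample, as Section~\ref{secdir} shows.
\item Theorem~\ref{thmpos} is a statement about the joint law. By Theorem~\ref{thmneg}, infinite divisibility of a vector cannot be deduced from the GGC property of its positive linear combinations.
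\item The number $m$ of integration variables in \eqref{euler} is arbitrary, but two Laplace variables cannot be replaced by three. This also follows from Section~\ref{secdir}.
\end{enumerate}
\end{remarks}

Theorem~\ref{thmpos} gives bivariate counterparts of the main results of \cite{B79} and \cite{B15}.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] Every probability density on $(0,\infty)^2$ of the form
\[
C\,x_1^{\beta_1-1}x_2^{\beta_2-1}\prod_{j=1}^rP_j(x_1,x_2)^{-\gamma_j},\qquad \beta_i\in\RR,\ \gamma_j>0,\ P_j\in\cP_2,
\]
is ID.
\item[(b)] If $Z,Y_1,Y_2$ are independent GGCs, then $(ZY_1,ZY_2)$ is ID.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $X$ have the given density and let $G_1,G_2$ be Gamma$(k,1)$ variables, with $X,G_1,G_2$ independent. The scale mixture $(G_1X_1,G_2X_2)/k$ has LT $E\prod_i(1+s_iX_i/k)^{-k}$. The substitution $z_i=1/x_i$ brings this to the form \eqref{euler}, with the polynomials $z_i+s_i/k$ and the reversals of the $P_j$. Now let $k\to\infty$.

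(b) A gamma density is a limit of normalized densities $x^{a-1}(1+bx/j)^{-j}$ as $j\to\infty$. By weak approximation we may thus assume that $Y_1,Y_2$ are finite gamma convolutions and that $Z=\sum_{l=1}^m1/z_l$, where the $z_l$ are independent with densities proportional to $z^{\alpha_l-1}(z+c_l)^{-\gamma_l}$. Given $Z$, the LT of $(ZY_1,ZY_2)$ is a product of negative powers of expressions $1+as_iZ$ with $a>0$. The polynomial
\[
z_1\cdots z_m(1+as_iZ)=s_iz_1\cdots z_m\Big(\frac1{s_i}+\sum_l\frac a{z_l}\Big)
\]
is stable, since the last factor has negative imaginary part when all variables lie in the upper half-plane. So the LT has the form \eqref{euler}.
\end{proof}

\subsection{Proof of Theorem~\ref{thmneg}}

The idea is to let the density depend on $x_1x_2$. This brings the forbidden quantity $v_1v_2+(v_1v_2)^{-1}=w_1w_2-w_{12}$ into the hyperbolic product. We exchange it for $w_{12}$, at the cost of a factor that depends on $w_1,w_2$ only. That factor is controlled by the following explicit mixture representation.

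\begin{lemma}\label{lemker}
Let $\psi$ be bounded and holomorphic on $\{\Re r_1>0,\ \Re r_2>0\}$, real at real points, and such that $\Re\psi\ge0$. Then there is a function $\rho\ge0$ with
\[
\frac{e^{-r_1-r_2}}{r_1r_2}\,\psi(r_1,r_2)=\int_0^\infty\!\!\int_0^\infty e^{-\lambda_1r_1^2-\lambda_2r_2^2}\rho(\lambda_1,\lambda_2)\,d\lambda_1d\lambda_2,\qquad r_1,r_2>0.
\]
\end{lemma}

\begin{proof}
First let $\psi$ be a bounded holomorphic function of one variable. By Cauchy's theorem,
\[
I(\lambda)=\frac1{\pi i}\int_{\Re\zeta=c}e^{\lambda\zeta^2-\zeta}\psi(\zeta)\,d\zeta,\qquad\lambda>0,
\]
does not depend on $c>0$. Take $c<r$, apply Fubini's theorem and close the contour to the right. This gives
\[
\int_0^\infty e^{-\lambda r^2}I(\lambda)\,d\lambda=\frac1{\pi i}\int_{\Re\zeta=c}\frac{e^{-\zeta}\psi(\zeta)}{r^2-\zeta^2}\,d\zeta=\frac{e^{-r}\psi(r)}r .
\]
The choice $c=1/(2\lambda)$ gives instead
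\[
I(\lambda)=\frac{e^{-1/(4\lambda)}}\pi\int_\RR e^{-\lambda\theta^2}\psi\Big(\frac1{2\lambda}+i\theta\Big)d\theta .
\]
Now use these formulas in each of the two variables. The resulting $\rho(\lambda_1,\lambda_2)$ is an integral of $\psi$ against a positive measure that is invariant under complex conjugation. It therefore equals the integral of $\Re\psi$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{thmneg}.} It suffices to treat $n=2$, since independent gamma coordinates can be appended.

\medskip\noindent{\it Step 1: the density.} The function
\[
\chi(\tau)=\frac{e^{2\tau}(4e^\tau-2)}{(1+e^\tau)^4}
\]
decays exponentially at $\pm\infty$, and $\chi(-1)<0$. Hence $\sum_{j\in\mathbb Z}\chi(-1+\pi Mj)<0$ for a large $M$. As $m\to\infty$, suitable multiples of $\cos^{2m}((\tau+1)/M)$ converge to the sum of the unit masses at the points $-1+\pi Mj$. We can therefore fix a trigonometric polynomial $p\ge0$ with
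\begin{equation}\label{chi}
\int_\RR\chi(\tau)p(\tau)\,d\tau<0 .
\end{equation}
Let $\ell(y)=e^y/(1+e^y)^2$ be the logistic density. The convolution $\ell*p$ is a trigonometric polynomial with positive mean. So there are $\vartheta>0$ and a trigonometric polynomial $b$ such that
\[
\kappa(y)=\vartheta y^2+b(y)\quad\text{satisfies}\quad\kappa''=\ell*p .
\]
For $\varepsilon>0$ define the bounded function
\[
g(x_1,x_2)=\exp\Big(-\sum_{i=1}^2\big(x_i^{1/2}+x_i^{-1/2}\big)-\varepsilon\vartheta\log^2\frac{x_1}{x_2}+\varepsilon\,b(\log x_1x_2)\Big)
\]
and the probability densities
\[
f_k(x_1,x_2)=C_k\,(x_1x_2)^{k-1}e^{-x_1-x_2}g(x_1,x_2),\qquad k=1,2,\dots
\]

\medskip\noindent{\it Step 2: $g$, and hence every $f_k$, is HCM when $\varepsilon$ is small.} Put
\[
a_i=\log v_i,\qquad r_i=2\cosh(a_i/2)=\sqrt{w_i+2},\qquad y=\log u_1u_2,
\]
and $c_i=u_i^{1/2}+u_i^{-1/2}\ge2$. Let
\[
S=\sum_{\pm,\pm}b(y\pm a_1\pm a_2),\qquad \Delta(a)=\kappa(y+a)+\kappa(y-a)-2\kappa(y).
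\]
The logarithm of $g(uv)g(u/v)$ contains two of the four terms of $\varepsilon S$. Adding and subtracting the other two, we obtain
\begin{equation}\label{three}
g(uv)g(u/v)=C(u)\cdot e^{-(c_1-1)r_1-(c_2-1)r_2}\cdot e^{-\varepsilon\Delta(a_1-a_2)}\cdot e^{-r_1-r_2+\varepsilon S}.
\end{equation}
The first exponential factor is CM in $(w_1,w_2)$.

For the second, note that $\ell$ is the second derivative of $\log(1+e^y)$, and that $(1+zv)(1+z/v)=(1+z)^2+z(v+v^{-1}-2)$. Thus
\[
\Delta(a_1-a_2)=\int_\RR\log\big(1+(w_{12}-2)\,\ell(y-\tau)\big)\,p(\tau)\,d\tau .
\]
This has a CM derivative with respect to $w_{12}$, so the second factor is CM in $w_{12}$.

It remains to treat $G=e^{-r_1-r_2+\varepsilon S}$. A term $\cos(\omega y+\phi)$ of $b$ contributes
\[
4\cos(\omega y+\phi)\cos(\omega a_1)\cos(\omega a_2)
\]
to $S$. The map $a\mapsto r=2\cosh(a/2)$ takes the strip $|\Im a|<\pi$ onto the half-plane $\Re r>0$ and identifies only $a$ with $-a$. Hence $\cos\omega a$ is a holomorphic function of $r$ in this half-plane, real for real $r$. It is bounded there, and so is its derivative $-\omega\sin(\omega a)/\sinh(a/2)$.

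Consequently $S$, $\partial_{r_1}S$, $\partial_{r_2}S$ and $\partial_{r_1}\partial_{r_2}S$ are bounded on the product of the half-planes, uniformly in $y$. We fix $\varepsilon>0$ so small that
\[
\psi=(1-\partial_{r_1})(1-\partial_{r_2})e^{\varepsilon S}=1+O(\varepsilon)
\]
has positive real part for all $y$. By Lemma~\ref{lemker},
\[
\frac{\partial^2G}{\partial w_1\partial w_2}=\frac{e^{-r_1-r_2}\psi}{4r_1r_2}=\frac14\iint e^{-\lambda_1(w_1+2)-\lambda_2(w_2+2)}\rho(\lambda_1,\lambda_2)\,d\lambda_1d\lambda_2
\]
with $\rho\ge0$. The function $G$ and its first derivatives vanish as $w_1\to\infty$ or $w_2\to\infty$. Integrating from infinity in both variables shows that $G$ is CM in $(w_1,w_2)$. So \eqref{three} is CM in $(w_1,w_2,w_{12})$.

\medskip\noindent{\it Step 3: $f_k$ is not ID when $k$ is large.} Let $F_k$ be the LT of $f_k$, and let $G_1,G_2$ be independent Gamma$(k,1)$ variables. For $\sigma_1,\sigma_2>1/k$,
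\[
F_k(k\sigma_1-1,k\sigma_2-1)=C_k'\,(\sigma_1\sigma_2)^{-k}\,E\,g\Big(\frac{G_1}{k\sigma_1},\frac{G_2}{k\sigma_2}\Big),
\]
and the expectation tends to $g(1/\sigma_1,1/\sigma_2)$. If $f_k$ were ID for infinitely many $k$, then \eqref{alt} with $\nu=(2,2)$ would give $\partial_1^2\partial_2^2\log g(1/\sigma)\ge0$. However, since $\ell$ is even,
\[
\partial_1\partial_2\log g(1/\sigma)=\frac{\varepsilon\,\kappa''(-\log\sigma_1\sigma_2)}{\sigma_1\sigma_2}=\varepsilon\int_\RR\frac{e^\tau p(\tau)}{(1+e^\tau\sigma_1\sigma_2)^2}\,d\tau .
\]
Applying $\partial_1\partial_2$ once more and setting $\sigma_1=\sigma_2=1$ gives $\varepsilon\int\chi p$. This is negative by \eqref{chi}. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thmpos}}

We begin with the case $m=0$, which is a short consequence of the results quoted in Section~\ref{secback}. Hein\"avaara's planar measure \cite{He} gives a closely related representation.

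\begin{lemma}\label{lemP}
If $P\in\cP_2$, then $\log P$ satisfies \eqref{alt} for all $\nu\ne0$.
\end{lemma}

\begin{proof}
We may assume that $P$ is not constant, and we write it as in Proposition~\ref{propHV}. Its part of top degree is $\pm\det(s_1A+s_2B)$. This is a nonzero polynomial with nonnegative coefficients, so $A+B$ is positive definite. After a congruence, which multiplies $P$ by a positive constant, we have $B=I-A$.

The matrix $M(s)=C+s_1A+s_2(I-A)$ is nonsingular on $(0,\infty)^2$ and positive definite for large $s_1=s_2$. It is therefore positive definite on the whole quadrant. By Proposition~\ref{propSt}, for each $t>0$ there is a positive measure $\mu_t$ with
\[
\tr e^{-tM(s)}=e^{-ts_2}\tr e^{-tC-t(s_1-s_2)A}=\int_{[0,1]}e^{-t(xs_1+(1-x)s_2)}\mu_t(dx).
\]
This function is CM in $(s_1,s_2)$. Hence so is
\[
\partial_i\log P=\tr(M^{-1}\partial_iM)=\int_0^\infty\big(-\partial_i\tr e^{-tM(s)}\big)\frac{dt}t .\qedhere
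\]
\end{proof}

The general case is reduced to this one. We obtain the integral in \eqref{euler} as the long-time limit of a heat flow, and we approximate the flow by alternating two operations that preserve stability. One is the hyperbolic product. The other is Laguerre's multiplier sequence $e^{-ck^2}$. The next lemma is well known (see \cite{BoBr}); we include its short proof.

\begin{lemma}\label{lemLag}
Let $P=\sum_kc_kz^k\in\cP_n$, where $z$ is one of the variables and the $c_k$ are polynomials in the others. Then $\sum_ke^{-ck^2}c_kz^k\in\cP_n$ for every $c>0$.
\end{lemma}

\begin{proof}
Put $D=z\partial_z$. Since $e^{-cD^2}P=\lim_j(1-cD^2/j)^jP$, it suffices to show that $1\pm\delta D$ preserve stability when $0<\delta\deg P<1$. Fix the other variables in the upper half-plane. Let $\zeta_1,\dots,\zeta_q$ be the zeros in $z$; they satisfy $\Im\zeta_j\le0$. For $\Im z>0$ we have
\[
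\frac{P+\delta DP}{zP}=\frac1z+\sum_j\frac\delta{z-\zeta_j},\qquad
\frac{z(P-\delta DP)}P=(1-\delta q)z+\sum_{\zeta_j\ne0}\frac{\delta}{1/z-1/\zeta_j}.
\]
The first expression has negative imaginary part and the second has positive imaginary part. Neither can vanish.
\end{proof}

For $d>0$, consider the functions
\begin{equation}\label{basic}
W(y)=N^{-1}\log P(e^{y_1},\dots,e^{y_n}),\qquad y\in\RR^n,
\end{equation}
where $N\ge1$ is an integer and $P\in\cP_n$ has degree at most $dN$ in each variable. Let $\cK_d$ be their closure under locally uniform convergence. In each variable, the members of $\cK_d$ have slopes in $[0,d]$.

We now single out one coordinate, call it $y$, and suppress the others. Primes denote derivatives in $y$. For $h,t>0$ and a standard normal variable $\xi$, put
\begin{gather*}
H_hW(y)=\tfrac12\big(W(y+\sqrt h)+W(y-\sqrt h)\big),\qquad
Q_hW(y)=\inf_{x\in\RR}\Big(W(y+x)+\frac{x^2}{2h}\Big),\\
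S_tW(y)=-\log E\,e^{-W(y+\sqrt t\,\xi)} .
\end{gather*}

\begin{lemma}\label{lemHQ}
The operators $H_h$ and $Q_h$ map $\cK_d$ into itself.
\end{lemma}

\begin{proof}
On $\cK_d$ the infimum may be restricted to $x\in[-hd,0]$. So both operators are continuous on $\cK_d$, and we may assume that $W$ has the form \eqref{basic}. Then $H_hW$ has the same form, with $2N$ in place of $N$ and with the hyperbolic product $P(zv)P(z/v)$, $v=e^{\sqrt h}$, in place of $P$.

For $Q_h$, write $P=\sum c_kz^k$ and put
\[
\widetilde W(y)=N^{-1}\log\sum_ke^{-hk^2/(2N)}c_ke^{ky}.
\]
By Lemma~\ref{lemLag}, $\widetilde W\in\cK_d$. Since $-hk^2/(2N)\le xk+Nx^2/(2h)$ for every $x$, we have $\widetilde W\le Q_hW$.

For a lower bound let $x$ attain the infimum, so that $x=-hW'(y+x)$. Let $K$ take the value $k$ with probability proportional to $c_ke^{k(y+x)}$. Its mean is $NW'(y+x)$ and its variance is $NW''(y+x)$. By Jensen's inequality,
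\[
\widetilde W(y)=W(y+x)+\frac1N\log E\,e^{-xK-hK^2/(2N)}\ge Q_hW(y)-\frac{h\,W''(y+x)}{2N}.
\]
The function $W''$ is bounded, and replacing $(P,N)$ by $(P^j,jN)$ does not change $W$. Letting $j\to\infty$, we find that $Q_hW$ is a uniform limit of members of $\cK_d$.
\end{proof}

\begin{lemma}\label{lemS}
Let $V\in\cK_d$ be smooth, with all partial derivatives of positive order bounded. Then $S_tV$ has the same properties.
\end{lemma}

\begin{proof}
Put $V_t=S_tV$. Each derivative of $e^{-V}$ is bounded in modulus by a constant times $e^{-V}$. The same bounds hold for the Gaussian average $e^{-V_t}$. Hence every derivative of $V_t$ of positive order is bounded, uniformly in $t$.

The heat equation gives $\partial_tV_t=\frac12(V_t''-V_t'^2)$, so $\partial_t^2V_t$ is bounded as well. Taylor's formula now shows that, uniformly in $t$ and in all coordinates,
\[
V_{t+h}=V_t+\frac h2\big(V_t''-V_t'^2\big)+O(h^2)=Q_hH_hV_t+O(h^2).
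\]
Here we used that $Q_hW=W-\frac h2W'^2+O(h^2)$ when $W'$ and $W''$ are bounded.

The rest is the usual argument for monotone schemes (cf.\ \cite{BS}). The operator $Q_hH_h$ is monotone and commutes with the addition of constants, so it does not increase distances in the supremum norm. With $h=t/j$ it follows that
\[
\|V_t-(Q_hH_h)^jV\|_\infty=O(jh^2)\longrightarrow0\qquad(j\to\infty).
\]
By Lemma~\ref{lemHQ}, $V_t\in\cK_d$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{thmpos}.} For $y\in\RR^2$ and $x\in\RR^m$ put
\[
V(y,x)=\sum_j\gamma_j\log P_j(e^y,e^x).
\]
Rational approximation of the $\gamma_j$ shows that $V\in\cK_d$ for $d$ large. The derivatives of $V$ of positive order are bounded, because the $P_j$ have nonnegative coefficients. Apply $S_t$ successively in $x_1,\dots,x_m$ and call the result $V_t$. By Lemma~\ref{lemS}, $V_t\in\cK_d$.

Fixing the last $m$ variables of a polynomial in $\cP_{2+m}$ at positive values gives a polynomial in $\cP_2$. By Lemma~\ref{lemP}, the function $s\mapsto V_t(\log s,t\alpha)$ therefore satisfies \eqref{alt} for all $\nu\ne0$. Moreover,
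\[
(2\pi t)^{m/2}e^{t|\alpha|^2/2}\,e^{-V_t(\log s,\,t\alpha)}=\int_{\RR^m}e^{\alpha\cdot x-V(\log s,x)-|x|^2/(2t)}\,dx ,
\]
and the right side increases to $F(s)/C$ as $t\to\infty$. So $-\log F$ satisfies \eqref{alt}, and Proposition~\ref{propID} completes the proof. \hfill$\Box$

\section{Applications}\label{secappl}

\subsection{Inverted Dirichlet distributions}\label{secdir}

Up to scaling and translation, this family contains the usual multivariate $F$ and Pareto distributions.

\begin{proposition}
For all values of the parameters, the distribution in Example~\ref{exdir} is ID if and only if $n\le2$.
\end{proposition}

\begin{proof}
Subvectors are again inverted Dirichlet, so it suffices to consider $n=2$ and $n=3$. The first case is contained in Corollary~\ref{cor}(a).

For $n=3$, let $G_0,G_1,G_2,G_3$ be independent gamma variables with unit scale and shapes $\gamma,\beta_1,\beta_2,\beta_3$. The LT of the density is
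\[
F(s)=C'\prod_is_i^{-\beta_i}\,M(1/s),\qquad M(z)=E\exp\Big(-G_0\sum_{i=1}^3z_iG_i\Big).
\]
The joint cumulant of $G_0G_1$, $G_0G_2$, $G_0G_3$ is $\beta_1\beta_2\beta_3$ times the third cumulant $2\gamma$ of $G_0$. Hence, as all $s_i\to\infty$,
\[
(s_1s_2s_3)^2\,\partial_1\partial_2\partial_3(-\log F)(s)=(\partial_1\partial_2\partial_3\log M)(1/s)\longrightarrow-2\gamma\beta_1\beta_2\beta_3<0 .
\]
This contradicts \eqref{alt}.
\end{proof}

The LT of an inverted Dirichlet vector is of the type \eqref{euler}, because the vector has the form $(ZY_1,\dots,ZY_n)$ with $1/Z$ and the $Y_i$ independent gamma variables. So neither Theorem~\ref{thmpos} nor Corollary~\ref{cor} extends to three coordinates.

\subsection{Lognormal distributions}

Let $\xi$ be a normal vector in $\RR^n$ with nonsingular covariance matrix $\Sigma$. The \emph{graph} of a symmetric matrix joins $i\ne j$ when the entry $(i,j)$ is nonzero. We call the matrix \emph{irreducible} if its graph is connected.

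\begin{theorem}\label{thmlog}
\begin{enumerate}
\item[(i)] Let $n=2$. If \eqref{dom} holds, then $e^{t\xi}$ is ID for every $t>0$. Otherwise $e^{t\xi}$ fails to be ID for all sufficiently small $t>0$.
\item[(ii)] If $n=2$ and $\Sigma_{11}=\Sigma_{22}$, then $e^\xi$ is ID if and only if $\Sigma_{12}\ge0$.
\item[(iii)] If $n\ge4$ and $\Sigma$ is irreducible, then $e^\xi$ is not ID.
\end{enumerate}
\end{theorem}

The mean of $\xi$ only changes scales, and we take it to be zero. The negative statements rest on the limit $k\to\infty$ from Step~3 above, applied to some of the coordinates.

Split the indices into nonempty sets $I$ and $J$, and put $L=\Sigma^{-1}$. Then $\xi_J=R\xi_I+\eta$, where $\eta$ is independent of $\xi_I$ and has covariance matrix $K=(L_{JJ})^{-1}$, and $R=-KL_{JI}$. Define
\[
U(y)=-\log E\exp\Big(-\sum_{j\in J}e^{y_j+\eta_j}\Big),\qquad y\in\RR^J .
\]
Let $E_y$ and $\Cov_y$ refer to the law of $\eta$ tilted by the weight $\exp(-\sum e^{y_j+\eta_j})$. Moving $y$ into the Gaussian density and differentiating gives
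\begin{equation}\label{hess}
K\nabla U=-E_y\eta,\qquad K(\nabla^2U)K=K-\Cov_y(\eta).
\end{equation}
Suppose that $J$ has one element. Then $U''\ge0$ by Pr\'ekopa's theorem on log-concavity, and $U''\le1/K$ by \eqref{hess}. Also $U''(y)\sim e^yEe^\eta$ as $y\to-\infty$. Hence
\begin{equation}\label{shape}
U''\ \text{is bounded, and is neither convex nor nonincreasing.}
\end{equation}

\begin{lemma}\label{lemfreeze}
If $e^\xi$ is ID, then $W(\sigma)=U(\log\sigma_J-R\log\sigma_I)$ satisfies \eqref{alt} for every $\nu$ with $\nu_J\neq0$.
\end{lemma}

\begin{proof}
Let $x=-k\Sigma_{II}\mathbf 1$, where $\mathbf 1$ is the vector of ones. The density of $z=\xi_I-x$ is proportional to $\exp(k\sum z_i-\frac12z^\top\Sigma_{II}^{-1}z)$. Evaluate the LT $F$ of $e^\xi$ at $s_I=k\sigma_Ie^{-x}$ and $s_J=\sigma_Je^{-Rx}$. This gives
\[
F(s)=C_k\prod_{i\in I}\sigma_i^{-k}\;E\exp\Big(-\tfrac12\zeta^\top\Sigma_{II}^{-1}\zeta-U(\log\sigma_J+R\zeta)\Big),
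\]
where $\zeta_i=\log(G_i/(k\sigma_i))$ and the $G_i$ are independent Gamma$(k,1)$ variables. As $k\to\infty$, $\zeta\to-\log\sigma_I$ in probability. So $-\log F(s)$ equals $W(\sigma)+o(1)$ plus terms that do not depend on $\sigma_J$. Those terms are annihilated by $\partial^\nu$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{thmlog}.} Under \eqref{dom} we can write $e^{t\xi}=(ZY_1,ZY_2)$ with independent lognormal or constant factors. They are GGCs by Thorin's theorem, so Corollary~\ref{cor}(b) applies.

Next suppose that $e^\xi$ is ID, with $n$ arbitrary. Apply Lemma~\ref{lemfreeze} with $J=\{j\}$ and one derivative in each of $\sigma_i$ and $\sigma_j$. We get $R_{ji}U''\ge0$, where $R_{ji}=-L_{ij}/L_{jj}$. Therefore
\begin{equation}\label{M}
L_{ij}\le0\qquad(i\ne j).
\end{equation}
For $n=2$ this says that $\Sigma_{12}\ge0$. This proves (ii), and also (i) in the case $\Sigma_{12}<0$.

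\medskip\noindent{\it End of the proof of (i).} By symmetry, assume that $c=\Sigma_{12}/\Sigma_{11}>1$. Suppose that $e^{t\xi}$ is ID along a sequence $t\to0$. Take $I=\{1\}$ and $J=\{2\}$. Then $R=c$, and the variance $h$ of $\eta$ tends to zero. By Laplace's method,
\[
h\,U(y-\log h)\longrightarrow\Lambda(y)=\min_x\big(e^{y+x}+x^2/2\big).
\]
Here $\Lambda'(y)=\mathcal W(e^y)$, where $\mathcal W$ is the principal branch of Lambert's function. Lemma~\ref{lemfreeze} shows in the limit that $\sigma_2^{-1}\mathcal W(\sigma_2\sigma_1^{-c})$ is CM in $(\sigma_1,\sigma_2)$. It therefore extends holomorphically to $\{\Re\sigma_1>0,\ \Re\sigma_2>0\}$.

Put $\sigma_1=e^{-i\theta}$ and $\sigma_2=e^{-1+i\theta}$, and let $\theta$ increase from $0$ to $\pi/(1+c)$. Since $\pi/(1+c)<\pi/2$, the point stays in a compact subset of this domain. But $\sigma_2\sigma_1^{-c}$ approaches the branch point $-1/e$, where $\mathcal W'$ is unbounded. This is a contradiction.

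\medskip\noindent{\it Proof of (iii).} A connected graph with at least four vertices contains a connected set of four vertices. So we may assume that $n=4$. The graph of $L$ is then connected too. Suppose that $e^\xi$ is ID.

If a vertex $j$ has three neighbours in the graph of $L$, then $R_{ji}>0$ for all $i\ne j$, by \eqref{M}. Lemma~\ref{lemfreeze} with $J=\{j\}$ and $\nu=(1,1,1,1)$ gives $U''''\ge0$. This contradicts \eqref{shape}.

The graph of $L$ is thus a path or a cycle. Label it so that $L_{12},L_{23},L_{34}<0$ and $L_{13}=L_{24}=0$. Take $I=\{1,4\}$ and $J=\{2,3\}$. The columns of $R$ are then positive multiples of the columns of $K$. Lemma~\ref{lemfreeze} with $\nu=(1,0,1,1)$ gives $\partial_{y_3}(K(\nabla^2U)K)_{23}\ge0$. By \eqref{hess},
\begin{equation}\label{mono}
\Cov_y(\eta_2,\eta_3)\ \text{is nonincreasing in }y_3 .
\end{equation}

To refute this, write $\eta_2=c\eta_3+\eta_0$. Here $c=K_{23}/K_{33}>0$, and $\eta_0$ is independent of $\eta_3$ with variance $\tau^2>0$. Let $U_0$ be the one-variable function $U$ that belongs to $\eta_0$. For $\delta\in\RR$ put
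\[
x=-kK_{33},\qquad y_2=-cx,\qquad y_3=\log k-x+\delta .
\]
Under the tilted law, $z=\eta_3-x$ has density proportional to
\[
e^{kz-ke^{z+\delta}}q(z),\qquad q(z)=e^{-z^2/(2K_{33})-U_0(cz)} .
\]
This is the law of $-\delta+\log(G/k)$, with $G\sim\mathrm{Gamma}(k,1)$, reweighted by the fixed function $q$, which is bounded, continuous and positive.

By \eqref{hess}, $E_y(\eta_2\mid z)=cx+\phi(z)$ with $\phi(z)=cz-\tau^2U_0'(cz)$. The derivative $\phi'$ is bounded and continuous. Moreover $\sqrt k\log(G/k)$ converges to the standard normal law, together with its second moment. With $z'$ an independent copy of $z$, it follows that
\[
k\Cov_y(\eta_2,\eta_3)=\frac k2\,E\big[(\phi(z)-\phi(z'))(z-z')\big]\longrightarrow\phi'(-\delta)=c\big(1-\tau^2U_0''(-c\delta)\big).
\]
By \eqref{mono}, the limit is nonincreasing in $\delta$. So $U_0''$ is nonincreasing, contrary to \eqref{shape}. \hfill$\Box$

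\subsection{Gaussian quadratic forms}

Basse-O'Connor, Pedersen and Rohde \cite{BPR} conjectured that $(\xi_1^2+\xi_2^2,\ \xi_3^2+\xi_4^2)$ is ID for every centred Gaussian vector $\xi$. Lemma~\ref{lemP} alone confirms this, for any number of squares.

\begin{proposition}
Any two nonnegative quadratic forms in a centred Gaussian vector are jointly ID.
\end{proposition}

\begin{proof}
The joint LT is $\det(I+s_1A+s_2B)^{-1/2}$ with $A$ and $B$ positive semidefinite. The determinant is stable. Its coefficients are positive multiples of mixed discriminants of $I$, $A$ and $B$, so they are nonnegative. Apply Lemma~\ref{lemP} and Proposition~\ref{propID}.
\end{proof}

\section{Final comments}\label{secfinal}

Theorem~\ref{thmlog} does not classify all infinitely divisible lognormal vectors. For irreducible $\Sigma$ and $n=3$ we have necessary conditions, such as \eqref{M}, but no sufficient one. For $n=2$ and $\Sigma_{12}>\min(\Sigma_{11},\Sigma_{22})$ we do not know whether $e^{t\xi}$ can be ID for large $t$.

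In one variable, every HCM density is a limit of densities $Cx^{\beta-1}\prod(1+c_jx)^{-\gamma_j}$ \cite{B92}. Theorem~\ref{thmneg} and Corollary~\ref{cor}(a) show that no such description holds in two variables, even if arbitrary polynomials from $\cP_2$ are admitted as factors. It would be useful to have a condition on the hyperbolic product that singles out the weak closure of the densities in Corollary~\ref{cor}(a).

Finally, one may ask for a version of finite order. Let $X$ have a density that is hyperbolically monotone of order $k$ in the sense of \cite{BB}. Let $Y_1,Y_2$ be gamma variables whose shapes add up to at most $k$, with $X,Y_1,Y_2$ independent. Is $(XY_1,XY_2)$ ID? For $k=\infty$ the answer is yes, by Corollary~\ref{cor}(b).

\end{document}
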